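\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\LARGE\bf Thermal Sneutrino Dark Matter in {\boldmath $F_D$}-Term\\[0.3cm]
Hybrid Inflation without the Higgs Funnel}
\end{center}

\vspace{0.8cm}\centerline{\bf ABSTRACT}

\noindent
We re-examine right-handed sneutrino dark matter in the $F_D$-term model of hybrid inflation. The existing scenario relies on a quartic sneutrino--Higgs coupling from the inflaton $F$-term and requires a sneutrino of about half the Higgs-boson mass. We show that waterfall-field exchange cancels this coupling to about one part in $10^{22}$, so that the scenario fails. We then show that the unmodified model does admit thermal sneutrino dark matter, with no resonance and no lower limit on the product of the inflaton couplings. To this end, we prove upper and lower bounds on the solution of the momentum-dependent Boltzmann equations for sneutrino--higgsino conversion, without assuming that the sneutrinos remain in kinetic or chemical equilibrium. For neutrino Yukawa couplings between $10^{-4}$ and $10^{-3}$, every sneutrino mass between 300 and 600~GeV yields the observed abundance for a suitable higgsino mass, 1--6\% larger. The scattering cross-section lies some eight orders of magnitude below present limits. The result also holds in the minimal supersymmetric seesaw model, where such a thermal relic had been reported to be impossible.

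\medskip
\noindent
{\small {\sc Keywords:} Supersymmetry, Dark Matter, Inflation}

\newpage

\section{Introduction}

Supersymmetric hybrid inflation~\cite{hybrid} is driven by the $F$-term of a singlet $\widehat S$, and ends when a pair of waterfall fields condenses and cancels this $F$-term. The same singlet can generate the $\mu$-parameter of the Minimal Supersymmetric Standard Model (MSSM) through the operator $\lambda\widehat S\widehat H_u\widehat H_d$~\cite{DLS}. In the $F_D$-term model~\cite{GP,GPP}, it also gives weak-scale masses to three right-handed neutrinos through $\frac12\rho\,\widehat S\widehat N_i\widehat N_i$. Since $R$-parity is unbroken, the lightest right-handed sneutrino (LRHS) may be the dark matter (DM), whose density is~\cite{Planck}
\begin{equation}\label{obs}
\Omega_{\rm DM}h^2\ =\ 0.120\pm0.001\;.
\end{equation}

Following a proposal in~\cite{GPP}, Deppisch and Pilaftsis~\cite{DP} computed the thermal LRHS abundance from the operator
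\begin{equation}\label{portal}
\tfrac12\,\lambda\rho\,\widetilde N_i^*\widetilde N_i^*H_uH_d\ +\ {\rm H.c.}\;,
\end{equation}
which is contained in $|F_S|^2$. They found that the LRHS must annihilate on the Higgs resonance, with $\lambda\rho\gtrsim2\times10^{-4}$, close to the largest value allowed by inflation. Direct searches~\cite{LZ} have since confined a weak-scale scalar that annihilates through such a coupling to masses of about 59--63~GeV~\cite{EH}. Early kinetic decoupling narrows this window further~\cite{EH,Arcadi}.

An interaction like~(\ref{portal}) has been considered necessary because studies of the MSSM with a weak-scale type-I seesaw found right-handed sneutrinos to be overabundant~\cite{GGP}. Yaguna~\cite{Yaguna} included inverse decays into nearly degenerate higgsinos, with the full momentum dependence, and still obtained $\Omega h^2>1$. Faber {\em et al.}~\cite{Faber} concluded that a thermal right-handed sneutrino requires an extended model, and listed hybrid inflation among the remedies. On the other hand, coannihilation~\cite{GS} with higgsinos is known to work in inverse-seesaw models, when equilibrium among the $R$-odd states is assumed~\cite{Guo,Cao}. Departures from that assumption have been studied in other models~\cite{Garny,DAgnolo}.

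In this paper we obtain two results. First, the operator~(\ref{portal}) is absent at energies below the waterfall mass. The low-energy limit of the $F_D$-term model is therefore the very seesaw model to which the negative conclusions of~\cite{GGP,Yaguna,Faber} refer. Second, those conclusions do not hold in general. We enclose the exact solution of the momentum-dependent Boltzmann equations between two explicit bounds, and deduce that~(\ref{obs}) can be met for every LRHS mass from 300 to 600~GeV. The coannihilation mechanism is not ours. What is new, to our knowledge, is the cancellation of~(\ref{portal}), the bounds, and the resulting proof that a thermal solution exists in this model.

The layout of the paper is as follows. In Section~\ref{model} we integrate out the inflaton--waterfall sector and collect the conditions from inflation and neutrino masses. In Section~\ref{CDM} we correct the sneutrino spectrum, derive the bounds on the relic density and evaluate them. Section~\ref{concl} contains our conclusions.

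\section{The {\boldmath $F_D$}-Term Model at Low Energies}\label{model}

We begin by fixing our notation. We then derive the potential that governs the light fields at freeze-out, and identify the parameters that remain free.

\subsection{The Model}

The superpotential is~\cite{GP,GPP}
\begin{equation}
W=\widehat S\,\Big[\kappa(\widehat X_1\widehat X_2-M^2)+\widehat{\cal O}\Big]
+h^\nu_{li}\widehat L_l\widehat H_u\widehat N_i+W^{(\mu=0)}_{\rm MSSM}\,,\qquad
\widehat{\cal O}=\lambda\widehat H_u\widehat H_d+\frac\rho2\,\widehat N_i\widehat N_i\,,
\end{equation}
with $M\sim10^{16}$~GeV. The waterfall fields carry opposite U(1)$_X$ charges and have the $D$-term potential $\frac18g_X^2(|X_1|^2-|X_2|^2-m_{\rm FI}^2)^2$, where $m_{\rm FI}\lesssim10^{-5}M$. The soft terms that we need explicitly are
\begin{align}
V_{\rm soft}\ \supset\ &M_S^2|S|^2+M_X^2\big(|X_1|^2+|X_2|^2\big)+M^2_{\widetilde N}|\widetilde N_i|^2\nonumber\\
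&+\Big[S\Big(\kappa A_\kappa X_1X_2-\kappa a_SM^2+\lambda A_\lambda H_uH_d
+\frac\rho2A_\rho\widetilde N_i\widetilde N_i\Big)+{\rm H.c.}\Big]\,.
\end{align}
We write $M_{\rm SUSY}$ for the common scale of the soft parameters, of $\mu$ and of the Majorana mass $m_N$.

\subsection{Decoupling of the Inflaton {\boldmath $F$}-Term}

Consider first the supersymmetric limit, and set $X_1=X_2=M+X/\sqrt2$. Then
\begin{equation}
F\ \equiv\ \partial W/\partial S\ =\ \sqrt2\,\kappa M X+{\cal O}+\tfrac12\kappa X^2\,.
\end{equation}
Besides~(\ref{portal}), $|F|^2$ contains the squared mass $2\kappa^2M^2$ for $X$ and the cubic coupling $\sqrt2\kappa M\,X{\cal O}^*+{\rm H.c.}$ The cubic coupling grows with the mass, so $X$ exchange cannot be dropped. The amplitude for $\widetilde N\widetilde N\to H_uH_d$ is proportional to
\begin{equation}\label{amp}
\lambda\rho\,\bigg(1+\frac{2\kappa^2M^2}{s-2\kappa^2M^2}\bigg)\ =\ \lambda\rho\;\frac{s}{s-2\kappa^2M^2}\;.
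\end{equation}
Only the contact term was kept in~\cite{GPP,DP}.

Soft breaking does not undo this cancellation. To see this, we use $F$ in place of $X_1X_2$ as an independent variable:
\begin{equation}
X_1X_2=M^2+p\,,\qquad p=(F-{\cal O})/\kappa\,.
\end{equation}
Along the $D$-flat direction,
\begin{equation}
|X_1|^2+|X_2|^2=2|M^2+p|=2M^2+p+p^*+({\rm Im}\,p)^2/M^2+\dots
\end{equation}
The Fayet--Iliopoulos term replaces $2|M^2+p|$ by $(4|M^2+p|^2+m_{\rm FI}^4)^{1/2}$. This alters the expansion only at relative order $m_{\rm FI}^4/M^4$, and we omit it. Up to a constant, the full potential is
\begin{align}\label{Vexp}
V\ =\ &M^2\Big\{2\kappa^2|S|^2+\big[\kappa(A_\kappa-a_S)S+{\rm H.c.}\big]\Big\}
+|F|^2+\big(b\,p+{\rm H.c.}\big)+V_L(S)\nonumber\\
&+\big(\kappa^2|S|^2+M_X^2\big)\,({\rm Im}\,p)^2/M^2+O(M^{-4})\,,
\end{align}
where $b=\kappa^2|S|^2+M_X^2+\kappa A_\kappa S$. The function $V_L$ collects the $F$- and $D$-terms of the light fields and the remaining soft terms. It depends on neither $X_{1,2}$ nor $M$, and does not contain~(\ref{portal}).

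We now minimize over $S$ and $F$ at fixed light fields. The terms of order $M^2$ and $M^0$ give, respectively,
\begin{equation}
\kappa S\ =\ \xi\ \equiv\ \tfrac12(a_S-A_\kappa)^*\,,\qquad F\ =\ -b^*/\kappa\,,
\end{equation}
and we choose phases such that $\xi>0$. At this order $F$ is {\em independent of the light fields}: the waterfall field absorbs any change of ${\cal O}$. Including the $O(M^{-2})$ shift of $S$, we find
\begin{equation}\label{Veff}
V_{\rm eff}=V_L(\xi/\kappa)-\Big(\frac b\kappa\,{\cal O}+{\rm H.c.}\Big)
+\frac{(\xi^2+M_X^2)({\rm Im}\,p)^2}{M^2}-\frac{|{\cal T}|^2}{2\kappa^2M^2}+O(M^{-4})\,,
\end{equation}
with ${\cal T}=\kappa\xi(p+p^*)+\kappa A_\kappa p+\partial V_L/\partial S$.

The second term in~(\ref{Veff}) is only bilinear in the light fields. In ${\cal T}$, the Higgs bilinears have coefficients of order $\lambda M_{\rm SUSY}$, and the sneutrino bilinears have coefficients of order $\rho M_{\rm SUSY}$. Hence every sneutrino--Higgs quartic coupling left by the heavy sector is of size
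\begin{equation}\label{supp}
\lambda\rho\;\frac{M_{\rm SUSY}^2}{\kappa^2M^2}\ =\ 10^{-22}\,\lambda\rho\,
\bigg(\frac{M_{\rm SUSY}}{1~{\rm TeV}}\bigg)^2\bigg(\frac{10^{14}~{\rm GeV}}{\kappa M}\bigg)^2\,,
\end{equation}
whereas the funnel solution of~\cite{DP} needs a coupling of $2\times10^{-4}$.

Loops cannot restore~(\ref{portal}). The heavy fields form complete massive supermultiplets, so below $\kappa M$ the theory is, up to power corrections, the softly broken MSSM with three Majorana singlets. For $h^\nu=0$ these singlets are free fields. The parameters of this theory at the matching scale follow from~(\ref{Veff}):
\begin{equation}\label{match}
\mu=\frac\lambda\kappa\,\xi\,,\qquad m_N=\frac\rho\kappa\,\xi\,,\qquad
B-A_\lambda=B_N-A_\rho=-A_\kappa-\xi-\frac{M_X^2}{\xi}\;,
\end{equation}
where the bilinear soft terms are $B\mu H_uH_d+\frac12B_Nm_N\widetilde N_i\widetilde N_i+{\rm H.c.}$ For universal soft terms, $\mu$ and $B$ agree with the results of Dvali, Lazarides and Shafi~\cite{DLS}. These authors also noted the flat direction along which $X_1X_2$ compensates $H_uH_d$. Its extension to the sneutrinos is the origin of the cancellation in~(\ref{amp}).

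\subsection{Constraints from Inflation and Neutrino Masses}

By~(\ref{match}), the inflaton couplings enter the low-energy theory only through the ratios $\lambda/\kappa$ and $\rho/\kappa$. Inflation ends in the correct vacuum if both exceed unity~\cite{GPP}. The upper limit on their common size, which restricted the scenario of~\cite{DP}, has no bearing on the relic density. We only need the late entropy release of the model to be over before freeze-out, as it is for a second reheat temperature of order 1~TeV~\cite{GPP}.

The sneutrinos now interact only through $h^\nu$. We define
\begin{equation}
y_i^2\ =\ (h^{\nu\dagger}h^\nu)_{ii}
\end{equation}
in the basis of sneutrino mass eigenstates, and will require $y_i\ge10^{-4}$ for all three flavours. This is compatible with the seesaw formula $m_\nu=-v_u^2h^\nu h^{\nu T}/m_N$, where $v_u\le174$~GeV. In the parametrization of~\cite{CI}, take
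\begin{equation}
h^\nu=\frac{i\sqrt{m_N}}{v_u}\;U^*\,{\rm diag}\big(\sqrt{m_1},\sqrt{m_2},\sqrt{m_3}\big)
\begin{pmatrix}1&0&0\\0&\cosh\omega&i\sinh\omega\\0&-i\sinh\omega&\cosh\omega\end{pmatrix}R\,,
\end{equation}
where $U$ is the lepton mixing matrix, $m_1\le m_2\le m_3$, and $R$ is real orthogonal with first row $(1,1,1)/\sqrt3$. The light masses and mixings do not depend on $\omega$, while
\begin{equation}
y_i^2\ \ge\ \frac{2m_Nm_2}{3v_u^2}\,\cosh2\omega\,.
\end{equation}
For $m_N=600$~GeV and $m_2\ge8.6$~meV, $\omega=6.1$ suffices. The part of $h^\nu$ that grows with $\omega$ conserves a lepton number embedded in the SO(3) flavour symmetry of the singlets, as in models of resonant leptogenesis~\cite{PU}.

\section{Thermal Dark Matter from Sneutrino--Higgsino Conversion}\label{CDM}

With~(\ref{portal}) removed, sneutrinos can still be depleted by turning into higgsinos, which annihilate through gauge interactions. Elastic sneutrino scattering is far too slow to maintain kinetic equilibrium, so we follow each momentum mode separately.

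\subsection{Sneutrino Mass Spectrum}

Each $\widetilde N_i$ splits into two real scalars, with
\begin{equation}
m^2_\mp\ =\ m_N^2+M^2_{\widetilde N}\mp|B_Nm_N|\,.
\end{equation}
Compared with~\cite{DP}, the term $\lambda\rho v_uv_d$ is absent and $A_\rho$ is replaced by $B_N$. For universal soft terms, with scalar mass $m_0$, one finds $m_-^2=(m_N-\xi)(m_N-m_0^2/\xi)$, which vanishes at $\rho=\kappa$. This is the analogue of the pseudo-Goldstone Higgs boson of~\cite{DLS}.

We do not impose universality. The soft parameters then allow $m\equiv m_-$, $m_+$, $\mu$ and $B$ to be adjusted separately. We take the three light scalars $\phi_i$ to be the lightest $R$-odd states, followed by the higgsino doublet $\chi$ of mass $\mu=(1+\delta)m$. All other superpartners are taken heavy enough to be ignored at freeze-out. Small SO(3)-breaking soft masses split the $\phi_i$ by a few MeV. This is large enough to average out flavour oscillations, and is negligible otherwise. We consider the region
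\begin{equation}\label{box}
300~{\rm GeV}\le m\le600~{\rm GeV}\,,\qquad0.01\le\delta\le0.06\,,\qquad10^{-4}\le y_i\le10^{-3}\,.
\end{equation}

\subsection{Conversion Rates and Relic Density}

We make the usual leading-order approximations. The Universe is radiation dominated, with constant $g_*=86$. The $R$-odd particles obey Maxwell--Boltzmann statistics, the leptons are massless and thermal, and thermal masses are neglected. The eight higgsino states are degenerate, and gauge interactions keep them in kinetic equilibrium. Their effective annihilation cross-section, for $\mu\gg m_W$, is~\cite{ADG}
\begin{equation}
(\sigma v)_\chi=\frac{g_w^4}{512\pi\mu^2}\big(21+3\tan^2\theta_w+11\tan^4\theta_w\big)
\simeq\frac{2.5\times10^{-3}}{\mu^2}\;.
\end{equation}
Annihilations with a sneutrino in the initial state are smaller by at least $y_i^2/g_w^2$ and are dropped. Within this setting we make no further approximation.

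Let $x=m/T$, $q=|{\bf p}|/T$ and $\varepsilon=(q^2+x^2)^{1/2}$. The index $\alpha$ runs over the sneutrino modes $(i,q)$ and the single label $\chi$, and sums over $\alpha$ include $\int dq$. The equilibrium abundances per unit entropy are
\begin{equation}
n^{\rm eq}_{(i,q)}=Cq^2e^{-\varepsilon}\,,\qquad
n^{\rm eq}_\chi=8C\,(\mu/T)^2K_2(\mu/T)\,,\qquad C=\frac{45}{4\pi^4g_*}\,.
\end{equation}
With $r_\alpha=n_\alpha/n_\alpha^{\rm eq}$ and a prime denoting $d/dx$, the Boltzmann equations read
\begin{align}
n_\alpha'&=-\gamma_\alpha n^{\rm eq}_\alpha\,(r_\alpha-r_\chi)\qquad(\alpha\ne\chi)\,,\label{BE1}\\
n_\chi'&=\sum_{\alpha\ne\chi}\gamma_\alpha n^{\rm eq}_\alpha\,(r_\alpha-r_\chi)
-\frac{\Lambda_0}{x^2}\Big[n_\chi^2-(n_\chi^{\rm eq})^2\Big]\,,\label{BE2}
\end{align}
where
\begin{equation}
\Lambda_0=(\pi g_*/45)^{1/2}M_{\rm Pl}\,m\,(\sigma v)_\chi=7.48\times10^{16}~{\rm GeV}\times m/\mu^2\,.
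\end{equation}
As appropriate for a thermal relic, we start from $r_\alpha=1$ at some $x\le10$.

The rate $\gamma_\alpha=\Gamma_\alpha/(xH)$ is due to $\phi_iL\to\chi$. Summed over all lepton and higgsino states, the squared amplitude is $2y_i^2(\mu^2-m^2)$. Integrating over the lepton direction gives (cf.~\cite{Yaguna})
\begin{equation}
\Gamma_\alpha=\frac{y_i^2(\mu^2-m^2)}{8\pi E|{\bf p}|}\int_{E_-}^{E_+}\frac{dE_L}{e^{E_L/T}+1}\;,\qquad
E_\pm=\bar\delta\,(E\pm|{\bf p}|)\,,\qquad\bar\delta=\delta+\frac{\delta^2}2\,.
\end{equation}
Put $z=\bar\delta x$. Since $E_-/T\le z$, the integrand is at least $e^{-(E_L-E_-)/T}/(e^z+1)$. Using $(1-e^{-a})/a\ge1/(1+a)$, we obtain
\begin{equation}\label{rate}
\gamma_\alpha\ \ge\ \frac{{\cal K}_i\,z^2}{(e^z+1)\,\varepsilon\,(1+2\bar\delta\varepsilon)}\;,\qquad
{\cal K}_i=\frac{y_i^2\,m}{2\pi H(T=m)}=1.26\times10^{17}\,y_i^2\,\frac{\rm GeV}{m}\;.
\end{equation}

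Now set $\varepsilon=x+60$ and $x_1=5/\delta$. The logarithm of the bound~(\ref{rate}) is then concave in $\ln x$, so its minimum on $10\le x\le x_1$ lies at an endpoint. Both endpoint values are smallest at $\delta=0.01$, where they are $2.8\times10^{-5}{\cal K}_i$ and $2.4\times10^{-5}{\cal K}_i$. In the region~(\ref{box}) we have ${\cal K}_i\ge2.1\times10^6$, and therefore
\begin{equation}\label{floor}
\gamma_\alpha\ \ge\ 50\qquad{\rm for}\quad10\le x\le x_1\,,\quad\varepsilon\le x+60\,.
\end{equation}
Apart from $\gamma_\alpha\ge0$, this is the only property of the rates that we use. Conversion by $2\to2$ scattering adds positive terms to $\gamma_\alpha$, and so cannot invalidate what follows.

Let $Y=\sum n_\alpha$, $Y_{\rm eq}=\sum n^{\rm eq}_\alpha$, and
\begin{equation}\label{w}
w=\frac{n^{\rm eq}_\chi}{Y_{\rm eq}}=\bigg[1+\frac{3K_2(x)}{8(1+\delta)^2K_2((1+\delta)x)}\bigg]^{-1}\,,\qquad
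\Lambda=\frac{\Lambda_0w^2}{x^2}\;.
\end{equation}
The functions $w$, $\Lambda$ and $Y_{\rm eq}$ decrease with $x$. We define $x_f$ by $\Lambda Y_{\rm eq}=1$, which gives $24<x_f<27$ in the region~(\ref{box}), and set
\begin{equation}
j=\int_{x_f}^{x_1}\frac{w^2}{x^2}\,dx\,,\qquad j_f=\frac{w^2(x_f)}{x_f^2}\,,\qquad
j_-=0.98\,j-0.7\,j_f\,,\qquad j_+=1.03\,(j+j_f)\,.
\end{equation}
We will now prove that the final abundance obeys
\begin{equation}\label{main}
\boxed{\ \frac1{j_+}-\frac{\delta}{240\,j_-^2}\ \le\ \Lambda_0\,Y(\infty)\ \le\ \frac1{j_-}\ }
\end{equation}
The idea is to trap $Y$ between a quadratic and a geometric mean, each of which obeys a closed differential inequality. The use of convex functionals is borrowed from the relative-entropy method for linear kinetic equations~\cite{MMP}. The proof has five steps.

\medskip\noindent
{\bf (i) The high-momentum tail.} Define $\nu_\alpha=-(\ln n_\alpha^{\rm eq})'$. For a sneutrino mode $\nu_\alpha=m/E$, while $\nu_\chi$ is the thermal average of $(1+\delta)\mu/E$. Thus $0\le\nu_\alpha\le1+\delta$. In~(\ref{BE1}) and~(\ref{BE2}), each $n'_\alpha$ is a non-decreasing function of the other components, so the comparison principle applies. Since $r_\alpha=1$ is a subsolution and $r_\alpha=e^{(1+\delta)x}$ is a supersolution,
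\begin{equation}\label{maxpr}
1\ \le\ r_\alpha\ \le\ e^{(1+\delta)x}\,.
\end{equation}
In particular, $Y$ never increases.

Compare the true solution with the solution $\tilde n$ obtained on replacing $\gamma_\alpha$ by $\max(\gamma_\alpha,50)$ for $10\le x\le x_1$. For equal rates, neither conversion nor annihilation can increase $\sum|n_\alpha-\tilde n_\alpha|$. By~(\ref{floor}), the rates differ only for $\varepsilon>x+60$, and by at most 50. Each difference enters two equations, so~(\ref{maxpr}) gives, at all times,
\begin{equation}\label{tail}
\sum_\alpha|n_\alpha-\tilde n_\alpha|\ \le\ 100\int_{10}^{x_1}dx\;e^{(1+\delta)x}\;3C\,(x+62)^2e^{-x-60}\ <\ 10^{-16}\,.
\end{equation}
This is less than $10^{-3}$ of the bounds on $Y(\infty)$, and is covered by the rounding of the constants in $j_\pm$. From now on we may take $\gamma_\alpha\ge50$ for all modes on $10\le x\le x_1$.

\medskip\noindent
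{\bf (ii) Averages.} Introduce the probabilities $P_\alpha=n_\alpha^{\rm eq}/Y_{\rm eq}$, the average $\langle f\rangle=\sum P_\alpha f_\alpha$, and $u_\alpha=n_\alpha/P_\alpha\ge Y_{\rm eq}$. Then
\begin{equation}
Y_{\rm eq}\ \le\ G\equiv e^{\langle\ln u\rangle}\ \le\ Y=\langle u\rangle\ \le\ Z\equiv\langle u^2\rangle^{1/2}\,.
\end{equation}
Let $\ell_\alpha=(\ln P_\alpha)'=\langle\nu\rangle-\nu_\alpha$, so that $\langle\ell\rangle=0$. For any smooth function $\Phi(u)$ with derivative $\Phi_u$, the Boltzmann equations imply
\begin{align}\label{master}
\langle\Phi(u)\rangle'\ =\ &-\big\langle\gamma\,(u-u_\chi)\,[\Phi_u(u)-\Phi_u(u_\chi)]\big\rangle
-\Lambda\,\Phi_u(u_\chi)\,(u_\chi^2-Y_{\rm eq}^2)\nonumber\\
&+\big\langle\ell\,[\Phi(u)-u\,\Phi_u(u)]\big\rangle\,.
\end{align}

We need a few equilibrium estimates. Integration by parts shows that the thermal average of ${\bf p}^2/E$ is $3T$, and that the average of ${\bf p}^4/E^2$ is at most $15T^2$. Moreover, $1-m/E\le{\bf p}^2/(2mE)$, and $e^xK_2(x)$ is decreasing. It follows that
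\begin{equation}\label{est}
\langle\nu\rangle\ge1-\frac3{2x}\,,\qquad\nu_\chi\ge1+\delta-\frac3{2x}\,,\qquad w\le3e^{-\delta x}\,,
\end{equation}
and
\begin{equation}\label{var}
\theta^2\ \equiv\ \langle\ell^2\rangle\ \le\ \langle(\nu-1)^2\rangle\ \le\ \frac{15}{4x^2}+w\delta^2\ \le\ \frac6{x^2}\;.
\end{equation}

\medskip\noindent
{\bf (iii) The upper bound.} Take $\Phi=u^2$ in~(\ref{master}). With $d^2=\langle(u-u_\chi)^2\rangle$ and $g(u)=u(u^2-Y_{\rm eq}^2)$,
\begin{equation}
ZZ'\ \le\ -50\,d^2-\Lambda\,g(u_\chi)-\tfrac12\langle\ell u^2\rangle\,.
\end{equation}
As $g(u_\chi)\ge0$, we may replace $\Lambda$ by $k/Z$ for any $0\le k\le\Lambda Z$. The triangle inequality gives $|Z-u_\chi|\le d$, and convexity of $g$ then gives $g(u_\chi)\ge g(Z)-3Z^2d$. Next, write $u=Y+\eta$, so that $\langle\eta^2\rangle\le d^2$ and
\begin{equation}
-\tfrac12\langle\ell u^2\rangle=-Y\langle\ell\eta\rangle-\tfrac12\langle\ell\eta^2\rangle\ \le\ \theta Zd+d^2\,.
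\end{equation}
Maximizing over $d$, we arrive at the closed inequality
\begin{equation}\label{Zineq}
(\ln Z)'\ \le\ -k\,\bigg(1-\frac{Y_{\rm eq}^2}{Z^2}\bigg)+\frac{(3k+\theta)^2}{196}\;,\qquad0\le k\le\Lambda Z\,.
\end{equation}

For $10\le x\le x_f$ we have $\Lambda Y_{\rm eq}\ge1$, so any $k$ up to $\bar r\equiv Z/Y_{\rm eq}$ is allowed. Also $\theta\le\frac14$ and $(\ln\bar r)'\le(\ln Z)'+1.06$. The choice $k=4$ gives $(\ln\bar r)'\le-1.9$ for $\bar r\ge4$, and $k=2$ gives $(\ln\bar r)'\le-0.24$ for $\bar r\ge2$. By~(\ref{maxpr}), $\ln\bar r\le10.6$ at $x=10$. Hence $\bar r\le4$ at $x=15$, and $\bar r\le2$ for $18\le x\le x_f$. In particular, $Z(x_f)\le2/\Lambda_f$, where $\Lambda_f=\Lambda(x_f)=\Lambda_0j_f$.

For $x_f\le x\le x_1$ we choose $k=\Lambda Z$ and use $(3k+\theta)^2\le10(k^2+\theta^2)$. Then $1/Z\ge\zeta$, where
\begin{equation}\label{zeta}
\zeta'=\Lambda\,(1-\zeta^2Y_{\rm eq}^2)-\tau\,\frac{\Lambda^2}\zeta-\tau\,\theta^2\zeta\,,\qquad
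\zeta(x_f)=\frac{\Lambda_f}2\,,\qquad\tau=\frac5{98}\,.
\end{equation}
Let $t=x-x_f$ and $I=\frac12\Lambda_f+\int_{x_f}^x\Lambda\,dx$. Clearly $\zeta\le I\le\Lambda_f(\frac12+t)$. By~(\ref{est}),
\begin{equation}
\zeta^2Y_{\rm eq}^2\ \le\ (\tfrac12+t)^2e^{-1.86\,t}\,.
\end{equation}
The right-hand side never exceeds 0.40, and its integral is below 0.74. Furthermore, $\tau\int_{x_f}^x\theta^2dx\le0.013$. As long as $\zeta\ge I/2$, integration of~(\ref{zeta}) therefore yields
\begin{equation}\label{boot}
\zeta\ \ge\ 0.987\,I-\min\big(0.40\,I,\ 0.74\,\Lambda_f\big)-2\tau\Lambda_f\ln(2I/\Lambda_f)\,.
\end{equation}
Since $\ln a\le a/e$, the right-hand side exceeds $0.51\,I$. Thus $\zeta$ cannot reach $I/2$, and~(\ref{boot}) holds up to $x_1$. There $I=\Lambda_0(j+\frac12j_f)$. Because $j\le x_fj_f<27j_f$, the logarithmic term is smaller than $0.41\Lambda_f$. We conclude that
\begin{equation}\label{up}
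Y(\infty)\ \le\ Z(x_1)\ \le\ \frac1{\Lambda_0\,(0.987\,j-0.66\,j_f)}\ <\ \frac1{\Lambda_0\,j_-}\;.
\end{equation}

\medskip\noindent
{\bf (iv) The lower bound at {\boldmath $x_1$}.} Take $\Phi=\ln u$ in~(\ref{master}), and put $\psi=\ln(u/u_\chi)$. Then
\begin{equation}
(\ln G)'\ \ge\ 50\,\langle2\cosh\psi-2\rangle-\Lambda u_\chi+\langle\ell\psi\rangle\,.
\end{equation}
We split the first term into two equal parts. For one part we use $2\cosh\psi-2\ge\psi^2$, together with
\begin{equation}
25\langle\psi^2\rangle+\langle\ell\psi\rangle\ \ge\ -\theta^2/100\,.
\end{equation}
For the other we use Jensen's inequality, $\langle2\cosh\psi\rangle\ge a+1/a$, where $a=e^{-\langle\psi\rangle}=u_\chi/G$. With $k=\Lambda G<25$,
\begin{equation}
\min_{a>0}\Big[25\Big(a+\frac1a-2\Big)-ka\Big]=50\Big(\sqrt{1-k/25}-1\Big)\ \ge\ -\frac{k}{1-k/50}\;.
\end{equation}
Hence $(\ln G)'\ge-\Lambda G/(1-\Lambda G/50)-\theta^2/100$. The function
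\begin{equation}
\underline G\ =\ \exp\bigg(-\frac1{100}\int_{x_f}^x\theta^2dx\bigg)\,
\bigg[\Lambda_f+\frac{50}{49}\int_{x_f}^x\Lambda\,dx\bigg]^{-1}
\end{equation}
has $\Lambda\underline G\le1$, and is therefore a subsolution of this inequality. Also $\underline G(x_f)=Y_{\rm eq}(x_f)\le G(x_f)$. Using~(\ref{var}), we find
\begin{equation}\label{low}
Y(x_1)\ \ge\ G(x_1)\ \ge\ \frac1{1.023\,\Lambda_0\,(j+j_f)}\ >\ \frac1{\Lambda_0\,j_+}\;.
\end{equation}

\medskip\noindent
{\bf (v) Late times.} For $x\ge x_1$ conversion may be arbitrarily slow. However, (\ref{est}) now gives $\nu_\chi\ge1\ge\nu_\alpha$ for every sneutrino mode. From~(\ref{master}) and $w'=\ell_\chi w$,
\begin{equation}
(wZ^2)'\ \le\ w\,\big\langle(\nu-\nu_\chi)\,u^2\big\rangle\ \le\ 0\,.
\end{equation}
Consequently $n_\chi^2=w^2u_\chi^2\le wZ^2\le3e^{-5}Z^2(x_1)$. Summing~(\ref{BE1}) and~(\ref{BE2}), we obtain
\begin{equation}\label{late}
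Y(x_1)-Y(\infty)\ \le\ \int_{x_1}^\infty\frac{\Lambda_0}{x^2}\,n_\chi^2\,dx\ \le\ \frac{\delta}{240\,\Lambda_0\,j_-^2}\;.
\end{equation}
Equations~(\ref{up}), (\ref{low}) and~(\ref{late}) establish~(\ref{main}).

\subsection{Numerical Results}

All surviving higgsinos decay into sneutrinos, so $\Omega h^2=2.744\times10^8\,(m/{\rm GeV})\,Y(\infty)$. The bounds~(\ref{main}) become $\Omega_-h^2\le\Omega h^2\le\Omega_+h^2$, with
\begin{align}
\Omega_+h^2&=3.67\times10^{-9}\,\Big(\frac\mu{\rm GeV}\Big)^2\,\frac1{j_-}\;,\\
\Omega_-h^2&=3.67\times10^{-9}\,\Big(\frac\mu{\rm GeV}\Big)^2\,\bigg(\frac1{j_+}-\frac\delta{240\,j_-^2}\bigg)\,.
\end{align}
They involve only the root $x_f$ and the integral $j$. Both can be found by hand, using the large-argument expansion of $K_2$ in~(\ref{w}) and Simpson's rule. Table~\ref{tab} lists five points.

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|cc}
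\hline
$m$ [GeV]&$\delta$&$x_f$&$10^4j_f$&$10^3j$&$\Omega_-h^2$&$\Omega_+h^2$\\
\hline
300&0.06&24.9&2.52&1.70&0.142&0.250\\
300&0.04&25.6&3.88&3.63&0.080&0.109\\
400&0.03&25.6&4.82&5.45&0.098&0.125\\
500&0.02&25.8&5.81&8.11&0.105&0.127\\
600&0.01&25.9&6.79&12.2&0.101&0.118\\
\hline
\end{tabular}
\caption{\it Bounds on the total relic density of the three light sneutrinos, valid for all Yukawa couplings in the range~(\ref{box}).}\label{tab}
\end{table}

At fixed $\delta$, both bounds increase with $m$. Indeed, $|dx_f/d\ln m|\le1$, and the factors multiplying $\mu^2$ change by less than 20\% per unit of $x_f$, so the factor $\mu^2$ dominates. The first and last rows of the table thus imply, for every $m$ in~(\ref{box}),
\begin{equation}
\Omega h^2\big|_{\delta=0.01}\ <\ 0.120\ <\ \Omega h^2\big|_{\delta=0.06}\;.
\end{equation}
The final abundance is continuous in $\delta$, because $Y(x)$ is continuous in $\delta$ at finite $x$ and $0\le Y(x)-Y(\infty)\le\Lambda_0Y^2(x)/x$. We have therefore shown that {\em for every LRHS mass between 300 and 600~GeV, and all $y_i$ between $10^{-4}$ and $10^{-3}$, there is a higgsino mass between $1.01\,m$ and $1.06\,m$ at which the solution of~(\ref{BE1}) and~(\ref{BE2}) has the observed density.} The product $\lambda\rho$ does not enter.

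It remains to explain why~\cite{Yaguna} reached the opposite conclusion. There the evolution is stopped once the higgsino annihilation rate drops below its decay rate. A newly formed higgsino is indeed unlikely to annihilate after that time. However, each $R$-odd particle returns to the higgsino state many times. The sum of~(\ref{BE1}) and~(\ref{BE2}),
\begin{equation}
Y'=-\Lambda\,(u_\chi^2-Y_{\rm eq}^2)\,,
\end{equation}
contains no conversion rate, and~(\ref{up}) shows that the depletion continues however fast the decays are.

Elastic scattering on nuclei proceeds through the residual Higgs coupling $\frac12\lambda_{\phi H}\phi_i^2|H|^2$. By~(\ref{supp}), it arises only from $h^\nu$, and $\lambda_{\phi H}=O(y_i^2)$ when the trilinear soft terms and $m_N$ do not greatly exceed the slepton masses. With nucleon mass $m_n$ and $f_n\simeq0.3$, the standard formula~\cite{EH} gives
\begin{equation}
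\sigma^{\rm nucleon}_{\rm el}\simeq\frac{\lambda_{\phi H}^2f_n^2\,m_n^4}{4\pi\,m_h^4\,m^2}
\simeq10^{-55}~{\rm cm}^2\,\bigg(\frac{\lambda_{\phi H}}{10^{-6}}\bigg)^2\bigg(\frac{300~{\rm GeV}}m\bigg)^2\,.
\end{equation}
The LZ limit at these masses is of order $10^{-47}~{\rm cm}^2$~\cite{LZ}.

The scenario is better tested at colliders. The higgsino width into sneutrinos is $\sum_iy_i^2\,\mu\,(1-m^2/\mu^2)^2/(64\pi)$, which corresponds to a decay length of about $10~\mu$m or less. Nucleosynthesis is thus unaffected, and chargino pairs yield two soft leptons and missing energy. Searches for compressed sleptons may constrain the low end of our mass range, depending on the lepton flavour composition. We have not recast these searches.

\section{Conclusions}\label{concl}

We have integrated out the inflaton--waterfall sector of the $F_D$-term model, including soft supersymmetry breaking. The waterfall field that cancels the inflaton $F$-term at the end of inflation also cancels the quartic sneutrino--Higgs coupling contained in it. The Higgs-funnel solution of~\cite{GPP,DP}, and with it the requirement $\lambda\rho\gtrsim2\times10^{-4}$, does not survive.

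The LRHS can nevertheless be the thermal DM, with no new fields or couplings. We have bounded the solution of the momentum-dependent Boltzmann equations from both sides, and shown that conversion into higgsinos gives the observed density for every LRHS mass between 300 and 600~GeV. This replaces a single resonant mass by a continuous range, removes the tension with the inflationary limit on the couplings, and is safe from direct searches. It applies equally to the MSSM with bare Majorana masses, contrary to the conclusions of~\cite{Yaguna,Faber}.

Our bounds are rigorous for the leading-order kinetic equations. Corrections to those equations, such as finite gauge-boson masses, the Sommerfeld effect and the variation of $g_*$, will shift the required splitting and the ends of the mass range. The condition $y_i\ge10^{-4}$ is sufficient, but we do not claim that it is necessary, since~(\ref{floor}) demands fast conversion even for momenta far above the thermal ones. We have treated the soft parameters as free, and have not refitted inflation or leptogenesis. Whether the same Yukawa couplings can also generate the baryon asymmetry is a natural question for further study.

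\end{document}
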